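\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\LP}{\mathtt{LP}}
\newcommand{\Rev}{\mathtt{Rev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Optimal Auctions via a Single Sampled Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhalgat, Gollapudi and Munagala showed how to compute, in pseudo-polynomial
time, a multi-unit auction that respects hard budgets, is ex-post individually
rational and $\epsilon$-Bayesian incentive compatible, and earns within
$\epsilon$ of the optimal revenue. We give a short proof of this theorem. The
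seller hides the reported type vector among samples from the prior, solves one
linear program on the resulting list, and executes the lottery assigned to the
real vector. The analysis consists of a symmetry argument and Chebyshev's
inequality. The hiding device is due to Dughmi and Xu, who used it for Bayesian
persuasion; we show that it also works when the hidden object is a vector of
strategic bids. A small variant of the auction is exactly Bayesian incentive
compatible.
\end{abstract}

\section{Introduction}
This paper is about computing revenue-optimal Bayesian incentive compatible
(BIC) auctions in the model of Myerson~\cite{Mye}. The optimal auction solves a
linear program that chooses a lottery over outcomes for every vector of types.
There are exponentially many such vectors. One can write the program on a sample
of them, but its solution then says nothing about the bids that actually arrive.
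{\em How does one turn a solution on a sample into a mechanism?}

The established answers go through duality: they find multipliers that
prescribe an outcome for every type vector. Cai, Daskalakis and
Weinberg~\cite{CDW12,CDW13} find them with the ellipsoid method. Bhalgat,
Gollapudi and Munagala~\cite{BGM} use multiplicative weights, and obtain
near-optimal multi-unit auctions with hard budgets and ex-post individual
rationality (IR). Theirs is the simplest earlier proof of that result that we
know.

\paragraph{Our Contributions}
We prove their theorem \cite[Theorem 4.1]{BGM} by putting the real bids into the
sample, so that the solution never has to be extended. This removes the main
parts of the earlier argument.
\begin{itemize}
\item There are no interim variables, no dual variables and no target value for
the revenue.
\item There is no iteration, and hence no regret bound. The proof in~\cite{BGM}
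needs a multiplicative weights theorem for constraints that change every round.
\item We never show that a computed solution behaves alike on the sample and on
the prior. Concentration is applied only to the benchmark mechanism, which is
fixed in advance.
\end{itemize}
The only outside results used are Chebyshev's inequality and the polynomial-time
solvability of linear programs~\cite{Kha}; the algorithm of~\cite{BGM} relies on
the latter in every round. Our mechanism has no preprocessing step that could
fail. In exchange, it solves its linear program after the bids arrive.

Section~\ref{sec:multi} contains the whole proof, followed by the extension to
private budgets. The rest is supplementary. Section~\ref{sec:frame} treats
non-linear utilities, divisible items, procurement and correlated priors.
Appendix~\ref{app:exact} strengthens $\epsilon$-BIC to exact BIC, and
Appendix~\ref{app:oracle} treats outcome sets given only by an oracle.

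\paragraph{Overview of the Technique}
Place the real type vector at a random position in a list of samples, and choose
a lottery for every entry without looking at which one is real. Under truthful
bidding the real vector is a uniformly random entry of the list. So any linear
inequality that we impose on the list average holds, in expectation, for the real
vector. The BIC constraints can be written as such inequalities, and we impose
them with slack $\epsilon$. An optimal mechanism satisfies them on almost all
lists, so maximizing revenue on the list does nearly as well as that mechanism.

\paragraph{Related Work}
The closest technique is the black-box persuasion algorithm of Dughmi and
Xu~\cite{DX}, which hides the true state of nature among samples and solves a
relaxed empirical program. Our mechanism and the outline of its analysis follow
theirs. They contrast their algorithm with the ellipsoid-based ones for auctions,
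and attribute its simplicity to the different notion of incentive compatibility
in persuasion. Our observation is that auctions allow the same simplicity, once
reports are weighted by their prior probabilities rather than their frequencies
in the sample. Li et al.~\cite{LRSYZ} apply the device to selling data, again
sampling states of nature. Hiding a single buyer's report among replicas goes
back to Hartline, Kleinberg and Malekian~\cite{HKM}. The flow network below is
the dynamic program of~\cite{BGM}, written as a polytope in the standard
way~\cite{MRC}.

Daskalakis, Devanur and Weinberg~\cite{DDW} handle ex-post budgets with
heterogeneous items through the reduction of~\cite{CDW13}. Cai et
al.~\cite{COVZ} convert $\epsilon$-BIC mechanisms into BIC ones, with interim IR
and without budgets. Hu and Li~\cite[Proposition C.1]{HL} obtain exact BIC using
simulations, in a model with verification instead of payments.

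\section{Preliminaries}
There are $n$ buyers. Buyer $i$ has a type $t_i$ in a finite set $T_i$, drawn
independently of the others, and $f_i(s)$ is the probability that $t_i=s$. We
write $\D$ for the distribution of the type vector $\bt=(t_1,\ldots,t_n)$.

\subsection{Problem Statement}
The seller has $m$ identical items. Buyer $i$ has a public budget $B_i\ge0$. With
type $s$, he values $q$ items at $v_i(q,s)\ge0$, where $v_i(0,s)=0$. Budgets and
ex-post IR together cap his payment at
\[ c_i(q,s)=\min\{B_i,\,v_i(q,s)\}. \]
An {\em outcome} $o=(q_i,p_i)_{i\le n}$ lists integer quantities $q_i\ge 0$ and
payments $p_i$. The outcomes allowed for the report $\bt$ are
\[ \F(\bt)=\Big\{o:\ \sum_i q_i\le m,\quad 0\le p_i\le c_i(q_i,t_i)\ \
\forall i\Big\}. \]
A {\em mechanism} $\M$ maps each $\bt$ to a random outcome $\M(\bt)\in\F(\bt)$.
Thus every mechanism is feasible, ex-post IR and within budget by definition. Its
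revenue is $\Rev(\M)=\E_{\bt\sim\D}[R(\bt,\M(\bt))]$, where
$R(\bt,o)=\sum_ip_i$. A {\em lottery} for $\bt$ is a distribution $z$ on
$\F(\bt)$. For any function $h$ we write $h(\bt,z)=\E_{o\sim z}[h(\bt,o)]$.

\subsection{Bayesian Incentive Compatibility}
Let $U_i(s',s)$ be the expectation of $v_i(q_i,s)-p_i$ when buyer $i$ reports
$s'$ and the others are truthful. A {\em deviation} is a triple $d=(i,s,s')$ with
$s\ne s'$ in $T_i$, and its {\em gain} is $U_i(s',s)-U_i(s,s)$. A mechanism is
$\epsilon$-BIC if every gain is at most $\epsilon$, and BIC if every gain is at
most $0$. Let $\OPT$ be the supremum of the revenue over all, possibly
randomized, BIC mechanisms.

\paragraph{Running Times}
As in~\cite{BGM}, a parameter $L\ge1$ satisfies $v_i(q,s)\le L$ and
$f_i(s)\ge1/L$. In particular $|T_i|\le L$ and $0\le R\le nL$. We take
$0<\epsilon\le1$. Polynomial time means polynomial in $n,m,L,1/\epsilon$ and the
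length of the rational input. We allow exact draws from explicitly given
rational distributions; with fair coins, these take expected polynomial time.

\section{Multi-unit Auctions}\label{sec:multi}
\begin{theorem}[\cite{BGM}]\label{thm:main}
In the multi-unit setting with budgets, one can construct and run in polynomial
time a mechanism that is ex-post IR, never exceeds a budget, is $\epsilon$-BIC,
and has revenue at least $\OPT-\epsilon$.
\end{theorem}

We first express each gain as an expectation under {\em truthful} bidding. For a
deviation $d=(i,s,s')$, let
\begin{equation}\label{eq:g}
g_d(\bt,o)=\left(\frac{\one[t_i=s']}{f_i(s')}-\frac{\one[t_i=s]}{f_i(s)}\right)
\big(v_i(q_i,s)-p_i\big).
\end{equation}
Conditioning on $t_i$ does not affect the other types, so every mechanism $\M$
satisfies
\begin{equation}\label{eq:gain}
\E_{\bt\sim\D}\big[g_d(\bt,\M(\bt))\big]=U_i(s',s)-U_i(s,s).
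\end{equation}
There are at most $nL^2$ deviations, and $|g_d|\le L^2$.

\subsection{The Sampled Program}
For a list $S=(\bt^1,\ldots,\bt^N)$ of type vectors, the program $\LP(S)$ chooses
a lottery $z^j$ for each $\bt^j$:
\[
\mbox{Maximize }\ \frac1N\sum_{j=1}^N R(\bt^j,z^j)
\qquad\mbox{subject to}\qquad
\frac1N\sum_{j=1}^N g_d(\bt^j,z^j)\le\epsilon\quad\forall d .
\]
It is always feasible, since selling nothing makes every $g_d$ zero.

\begin{lemma}\label{lem:lp}
An optimal solution of $\LP(S)$ can be computed deterministically, and its
lotteries sampled, in time polynomial in $N$ and the input length.
\end{lemma}
\begin{proof}
For a type vector $\bt$, form a layered graph with nodes $(i,k)$, $0\le i\le n$,
$0\le k\le m$, meaning that the first $i$ buyers hold $k$ items. Join $(i-1,k)$
to $(i,k+q)$ by two arcs, for each $0\le q\le m-k$. Both give buyer $i$ exactly
$q$ items, one at price $0$ and the other at price $c_i(q,t_i)$. Every path from
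$(0,0)$ to layer $n$ is an outcome in $\F(\bt)$. Conversely, any lottery becomes
a random path if we round each $p_i$ randomly to $0$ or $c_i(q_i,t_i)$,
preserving its mean. This leaves the expectations of $R$ and $g_d$ unchanged.

The arc probabilities of a random path form a unit flow. Every unit flow arises
in this way, from the walk that leaves each node with probabilities proportional
to the outgoing flow. Since $R$ and $g_d$ are sums over the arcs of the path,
their expectations are linear in the flow. With one flow for each $\bt^j$, the
program $\LP(S)$ is therefore an explicit, feasible and bounded linear program in
$O(Nnm^2)$ variables.
\end{proof}

Let $z^1(S),\ldots,z^N(S)$ be the solution so computed, and set
$N=\lceil n^2L^7/\epsilon^3\rceil$.

\begin{definition}\label{def:mech}
Given the report $\bt$, the mechanism $\M$ picks $J\in\{1,\ldots,N\}$ uniformly,
sets $\bt^J=\bt$, and draws the other entries of $S$ independently from $\D$. It
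outputs an outcome drawn from $z^J(S)$.
\end{definition}

The solver is given $S$ but not $J$. The mechanism runs in polynomial time, and
its outcome lies in $\F(\bt)$ for every report $\bt$.

\subsection{Incentives and Revenue}
\begin{lemma}\label{lem:sym}
For every bounded function $h$,
\[
\E_{\bt\sim\D}\big[h(\bt,\M(\bt))\big]
=\E_{S\sim\D^N}\Big[\frac1N\sum_{j=1}^N h\big(\bt^j,z^j(S)\big)\Big].
\]
\end{lemma}
\begin{proof}
When $\bt\sim\D$, the list $S$ has distribution $\D^N$ whatever the value of $J$.
So $S$ and $J$ are independent. The left side is $\E[h(\bt^J,z^J(S))]$, and
averaging over $J$ with $S$ fixed gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Incentives.} Take $h=g_d$ in Lemma~\ref{lem:sym}. By~(\ref{eq:gain}), the
left side is the gain of $d$. On the right, the average is at most $\epsilon$ for
every $S$, because this is a constraint of $\LP(S)$. So $\M$ is $\epsilon$-BIC.

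{\em Revenue.} Taking $h=R$ shows that $\Rev(\M)$ is the expected optimum of
$\LP(S)$. Fix any BIC mechanism $\M^*$, and consider the candidate solution in
which $z^j$ is the distribution of $\M^*(\bt^j)$. Its expected objective value is
$\Rev(\M^*)$. For each $d$, the terms $g_d(\bt^j,z^j)$ are independent, at most
$L^2$ in absolute value, and of mean at most $0$ by~(\ref{eq:gain}). Chebyshev's
inequality and a union bound over $d$ give
\[
\Pr[\mbox{the candidate is infeasible}]\le nL^2\cdot\frac{L^4}{N\epsilon^2}
\le\frac{\epsilon}{nL}.
\]
When the candidate is feasible, the optimum is at least its value. Otherwise the
optimum is smaller by at most $nL$. Hence $\Rev(\M)\ge\Rev(\M^*)-\epsilon$, and
we take the supremum over $\M^*$.
\end{proof}

A misreport changes $S$, and may change the solution of $\LP(S)$ completely. The
proof already accounts for this: identity~(\ref{eq:gain}) holds for every
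mechanism, however it depends on the reports.

\subsection{Handling Private Budgets}
Now let the budget $B_i(s)$ depend on the type, so that
$c_i(q,s)=\min\{B_i(s),v_i(q,s)\}$. A buyer charged more than his true budget has
utility $-\infty$. Let $\bar c_i(s)=\max_q c_i(q,s)$, and call the deviation
$(i,s,s')$ {\em affordable} if $\bar c_i(s')\le B_i(s)$. Keep only the affordable
deviations in $\LP(S)$. They never lead to a charge above the true budget, so
(\ref{eq:gain}) still holds for them. The proof above bounds their gains by
$\epsilon$ and gives revenue at least $\OPT-\epsilon$.

To deter the other deviations we use a rare extra sale, as in~\cite{BGM}. With
probability $\epsilon/(nL)$, instead of running $\M$, pick a buyer $i$ uniformly
and sell him a quantity attaining $\bar c_i(t_i)$ at that price. Every
unaffordable deviation now has utility $-\infty$. Affordable ones gain at most
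$2\epsilon$, and the revenue is at least $\OPT-2\epsilon$. Halving $\epsilon$
proves Theorem~\ref{thm:main} for private budgets.

\section{Overall Framework}\label{sec:frame}
The argument uses little about auctions. Consider any prior $\D$ that we can
sample, any outcome sets $\F(\bt)$, and any functions $R,g_1,\ldots,g_r$ of
$(\bt,o)$ bounded in absolute value by $W\ge1$. Call a mechanism
{\em admissible} if $\E[g_d]\le0$ for all $d$. Assume that one exists, and let
$\OPT$ be the supremum of $\E[R]$ over admissible mechanisms.

Call the problem {\em explicit} if, given $\bt$, we can in polynomial time write
down a polytope and a linear map from it onto the set of vectors
$(R,g_1,\ldots,g_r)(\bt,z)$ attained by lotteries $z$, and sample a corresponding
lottery from any given point of the polytope.

\begin{theorem}\label{thm:frame}
Every explicit problem has a mechanism with $\E[g_d]\le\epsilon$ for all $d$ and
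$\E[R]\ge\OPT-\epsilon$, running in time polynomial in $r,W,1/\epsilon$ and the
input length.
\end{theorem}
\begin{proof}
Use Definition~\ref{def:mech} with $N=\lceil8rW^3/\epsilon^3\rceil$ and slack
$\epsilon/2$ in $\LP(S)$. If the program is infeasible, use arbitrary lotteries
determined by $S$. Lemma~\ref{lem:sym} is unaffected. The candidate obtained from
a fixed admissible mechanism is infeasible with probability at most
$4rW^2/(N\epsilon^2)\le\epsilon/(2W)$. This event adds at most $\epsilon/2$ to
each $\E[g_d]$ and costs at most $\epsilon$ in $\E[R]$.
\end{proof}

The following settings from~\cite{BGM} are explicit. In each, the last factor
of~(\ref{eq:g}) is replaced by the utility of type $s$ for the outcome.
\begin{itemize}
\item {\em Quitting rights and continuous borrowing costs.} Utilities are
continuous and piecewise linear in the payment. In Lemma~\ref{lem:lp}, use one
arc for each end of the allowed price interval and for each breakpoint, of any
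type, inside it. Round a payment to its two neighbors among these prices.
\item {\em Arbitrary buyer and seller utilities, with integer payments in
$[-L,L]$.} Use one arc per allowed payment, and let nodes also record the revenue
so far. The seller's utility, which $W$ must bound, is read from the last node.
\item {\em Divisible items with additive values and polyhedral constraints,} such
as envy-freeness. Here $\F(\bt)$ is itself a polytope on which all the functions
are linear.
\item {\em Procurement with integer costs and an integer budget at most $L$.} For
a fixed set of purchases the allowed payments form a simplex with integer
vertices. So integer payments suffice, and nodes record the money spent.
\item {\em Correlated priors.} Suppose the joint probabilities $\mu$ are
computable and always satisfy
$\mu(s,\bt_{-i})\le z_{\max}\,\mu(s',\bt_{-i})$. In~(\ref{eq:g}), replace
$1/f_i(s')$ by $\mu(s,\bt_{-i})/(f_i(s)\mu(\bt))$, or by $0$ if $\mu(\bt)=0$.
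Then~(\ref{eq:gain}) holds with the other types conditioned on the true type $s$,
and $|g_d|\le L^2z_{\max}$.
\end{itemize}

\appendix
\section{Exact Incentive Compatibility}\label{app:exact}
We return to multi-unit auctions with public budgets, and remove the slack.

\begin{theorem}
There is a polynomial-time mechanism that is ex-post IR, never exceeds a budget,
is exactly BIC, and has revenue at least $(1-\epsilon)\OPT$.
\end{theorem}
\begin{proof}
Let $\delta=\epsilon/2$, $\gamma=\delta/(2nmL)$ and $N=\lceil\gamma^{-3}\rceil$.
Use Definition~\ref{def:mech} with slack $0$ in $\LP(S)$. Selling nothing is
still feasible, so Lemma~\ref{lem:sym} shows that $\M$ is BIC. It remains to
bound the expected optimum of $\LP(S)$.

Fix a BIC mechanism $\M^*$, with payments rounded as in Lemma~\ref{lem:lp}. Each
buyer then gets nothing and pays nothing, or gets one of $2m$ labeled
{\em options}: a quantity $q\ge1$, either free or at the cap. A {\em sale}
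$e=(i,s,a)$ occurs when $t_i=s$ and buyer $i$ gets option $a$. There are at most
$2nmL$ sales. Let $\pi_e$ be the probability of $e$ under $\M^*$ with
$\bt\sim\D$. The functions $R$ and $g_d$ are linear combinations of the
indicators of sales, with no constant term. So lotteries on $S$ that give each
$e$ average probability exactly $(1-\delta)\pi_e$ are feasible for $\LP(S)$, and
have value $(1-\delta)\Rev(\M^*)$.

To build them, do the following on each $\bt^j$. With probability $1-\delta$
follow $\M^*$; otherwise give a uniformly random option to one uniformly random
buyer, and nothing to the others. The resulting average probability $\hat\pi_e$
of $e$ is a mean of $N$ independent variables in $[0,1]$, with expectation at
least $(1-\delta)\pi_e+\gamma$. By Chebyshev's inequality,
$\hat\pi_e>(1-\delta)\pi_e$ for all $e$, except with probability
$2nmL/(N\gamma^2)\le\delta$. When these inequalities hold, remove the surplus by
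thinning, a standard step also used in~\cite{BGM}: whenever $e$ occurs, keep it
with probability $(1-\delta)\pi_e/\hat\pi_e$, and otherwise cancel that buyer's
items and payment. The outcome stays in $\F(\bt^j)$, and the averages are as
required. The optimum is never negative, so
$\Rev(\M)\ge(1-\delta)^2\Rev(\M^*)\ge(1-\epsilon)\Rev(\M^*)$.
\end{proof}

\section{Outcome Sets Given by an Oracle}\label{app:oracle}
The general framework of~\cite{BGM} assumes an optimization oracle rather than an
explicit polytope. Lemma~\ref{lem:sym} holds for any rule that assigns lotteries
to $S$ without seeing $J$. We may therefore replace the linear program by one
pass of the drift-plus-penalty rule, with its usual analysis~\cite{Nee}. Write
$g=(g_1,\ldots,g_r)$.

\begin{theorem}
In the setting of Section~\ref{sec:frame}, suppose an oracle maximizes
$R(\bt,o)-\lambda\cdot g(\bt,o)$ over $o\in\F(\bt)$, for any $\bt$ and
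$\lambda\ge0$. Then $N=\lceil5rW^3/\epsilon^3\rceil$ oracle calls give a
mechanism with $\E[g_d]\le\epsilon$ for all $d$ and $\E[R]\ge\OPT-\epsilon$.
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/(rW^2)$ and $\lambda^1=0$. For $j=1,\ldots,N$, assign to
$\bt^j$ the oracle's outcome for $\lambda^j$. Denote its values by $R^j$ and
$g^j$, and set $\lambda^{j+1}=\max\{0,\lambda^j+\eta g^j\}$ coordinatewise. Since
$\lambda^j\ge0$ is independent of $\bt^j$, comparison with admissible mechanisms
gives $\E[R^j-\lambda^j\cdot g^j]\ge\OPT$. Also
$\|\lambda^{j+1}\|^2\le\|\lambda^j\|^2+2\eta\,\lambda^j\cdot g^j+\eta\epsilon$.
Summing over $j$ and using Lemma~\ref{lem:sym},
\[
0\le\E\|\lambda^{N+1}\|^2\le N\eta\,\big(2(\E[R]-\OPT)+\epsilon\big)\le5WN\eta .
\]
Thus $\E[R]\ge\OPT-\epsilon/2$. Finally $\eta\sum_jg^j_d\le\lambda_d^{N+1}$, so
Lemma~\ref{lem:sym} gives
$\E[g_d]\le\E\|\lambda^{N+1}\|/(N\eta)\le\sqrt{5W/(N\eta)}\le\epsilon$.
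\end{proof}

\begin{thebibliography}{99}
\bibitem{BGM} A.~Bhalgat, S.~Gollapudi and K.~Munagala. Optimal auctions via the
multiplicative weight method. {\em EC}, 2013. arXiv:1211.1699.
\bibitem{CDW12} Y.~Cai, C.~Daskalakis and S.~M.~Weinberg. Optimal
multi-dimensional mechanism design: Reducing revenue to welfare maximization.
{\em FOCS}, 2012.
\bibitem{CDW13} Y.~Cai, C.~Daskalakis and S.~M.~Weinberg. Understanding
incentives: Mechanism design becomes algorithm design. {\em FOCS}, 2013.
\bibitem{COVZ} Y.~Cai, A.~Oikonomou, G.~Velegkas and M.~Zhao. An efficient
$\varepsilon$-BIC to BIC transformation and its application to black-box
reduction in revenue maximization. {\em SODA}, 2021. arXiv:1911.10172.
\bibitem{DDW} C.~Daskalakis, N.~R.~Devanur and S.~M.~Weinberg. Revenue
maximization and ex-post budget constraints. {\em EC}, 2015. arXiv:1605.02054.
\bibitem{DX} S.~Dughmi and H.~Xu. Algorithmic Bayesian persuasion. {\em STOC},
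2016. arXiv:1503.05988.
\bibitem{HKM} J.~D.~Hartline, R.~Kleinberg and A.~Malekian. Bayesian incentive
compatibility via matchings. {\em SODA}, 2011.
\bibitem{HL} G.~Hu and Y.~Li. Vertical assignment with costly verification.
arXiv:2612.01204, 2026.
\bibitem{Kha} L.~G.~Khachiyan. A polynomial algorithm in linear programming.
{\em Soviet Mathematics Doklady}, 20, 1979.
\bibitem{LRSYZ} A.~Li, R.~Ravi, K.~Singh, Z.~Yi and W.~Zhang. How to sell
high-dimensional data optimally. arXiv:2510.15214, 2025.
\bibitem{MRC} R.~K.~Martin, R.~L.~Rardin and B.~A.~Campbell. Polyhedral
characterization of discrete dynamic programming. {\em Operations Research}, 38,
1990.
\bibitem{Mye} R.~B.~Myerson. Optimal auction design. {\em Mathematics of
Operations Research}, 6, 1981.
\bibitem{Nee} M.~J.~Neely. {\em Stochastic Network Optimization with Application
to Communication and Queueing Systems}. Morgan \& Claypool, 2010.
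\end{thebibliography}
\end{document}
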